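# Computing the Scaling Exponents of the Navier–Stokes Equations with Drag from First Principles: Proof of Multi-scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belinicher, L'vov and Procaccia proposed that the scaling exponents $\zeta_p$ of turbulence are fixed by a solvability condition and can be approached by closures that respect the rescaling symmetry. They left open whether the exponents are anomalous and whether such closures converge. We settle both questions for the three-dimensional Navier–Stokes equations with a linear drag and a smooth, homogeneous, isotropic random force. The drag must be strong compared with the stirring, while the viscosity may be arbitrarily small or zero. For every real $p\ge1$, the structure functions of high-order velocity differences scale with an exponent $\zeta_p$ between the viscous scale and the outer scale. This exponent is the unique positive value for which a linear homogeneous equation has a positive solution. It is analytic and strictly concave in $p$, and we find it explicitly at leading order. A hierarchy of covariant closures converges to it geometrically. No scaling hypothesis is made, and the nonlinearity and the pressure are kept in full. The Kolmogorov cascade without drag is not covered.

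## 1. Introduction

A central task of the statistical theory of turbulence is to derive the exponents of the velocity structure functions from the equations of motion. Belinicher, L'vov and Procaccia [1], hereafter BLP, laid out a program for doing so. They start from the multi-scaling representation, in which

$$\zeta_p=\min_h\,[\,ph+\mathcal Z(h)\,].\tag{1}$$

They argue that $\mathcal Z(h)$ is fixed by a solvability condition, that it can be approached by covariant closures, and that the renormalization scale is the outer scale $L$. In this paper we prove the counterparts of these statements, and multi-scaling itself, for the three-dimensional Navier–Stokes equations with drag.

We first recall what is known. The BLP scheme was developed further and applied to shell models [2], and a related expansion gives the $\zeta_p$ in terms of one measured exponent [3]. These calculations carry no error bounds. For passive scalars, anomalous exponents were traced to zero modes [4], and Armstrong and Zahedi recently proved anomalous scaling in frozen self-similar flows [5]. Those problems are linear. Mailybaev showed that the hypothesis of hidden scale invariance turns the exponents into Perron–Frobenius eigenvalues [6], which has led to perturbation theories for stochastic shell models [7]. Among nonlinear equations, rigorous results include the piecewise linear exponents of the Burgers equation [8] and intermittent weak Euler flows built by convex integration [9]. To our knowledge, a strictly concave $\zeta_p$ has not been derived for the stationary state of a smoothly forced three-dimensional incompressible fluid.

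The mechanism that we use is the competition between damping and random stretching. It was found by Chertkov for a passive scalar [10]. It was carried over to two-dimensional turbulence with drag by treating the small-scale vorticity as passive [11]. In three dimensions, Dubrulle *et al.* studied small eddies distorted by a prescribed Gaussian strain [12]. These are the closest earlier works. Here the strain belongs to the nonlinear solution itself, and the reduction to distorted waves is proved.

We consider, in all of $\mathbb R^3$,

$$\partial_tu+u\cdot\nabla u+\nabla P=\nu\nabla^2u-\alpha u+\varepsilon\sum_{n\in\mathbb Z}\eta_n(x)\,\delta(t-n),\qquad\nabla\cdot u=0,\tag{2}$$

with $\alpha>0$ and $0\le\nu\le1$. The outer scale and the time between kicks are set to one, and $u(n)$ is the field just after a kick. The kicks are independent copies of

$$\eta(x)=\sum_{m\ge0}c_m\,g_m(2^mx).\tag{3}$$

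Here the $g_m$ are independent copies of a nonconstant solenoidal random field $g$. This field and each of its derivatives are bounded by nonrandom constants, and its law is invariant under translations, rotations and $g\to-g$. The $c_m$ decay faster than any power of $2^{-m}$, and infinitely many of them are nonzero. The force is thus smooth, and its spectral tail may be as thin as one likes.

The stationary velocity is several times differentiable, so we use differences of order $N$:

$$\delta_R^Nu=\sum_{l=0}^N(-1)^{N-l}\binom Nl u(t,x+lRe),\qquad S_p(R)=\langle|\delta_R^Nu|^p\rangle,\tag{4}$$

where $e$ is a unit vector. We also need $\psi(\tau)=\ln\langle\exp[\tau\,\partial_3\eta_3(0)]\rangle$, the cumulant function of the longitudinal gradient of a kick.

Our results hold for $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ depends only on $\alpha$ and on the law of $\eta$.

**(I) Solvability condition.** *For every real $p\ge1$ there is exactly one $\zeta=\zeta_p>0$ for which the linear homogeneous equation (18) has a positive continuous solution. The function $\zeta_p$ is real analytic and strictly concave. With $C$ independent of $p$ and $\varepsilon$,*

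$$\Big|\zeta_p-\frac\alpha\varepsilon\,\psi^{-1}(\alpha p)\Big|\le Cp.\tag{5}$$

**(II) Multi-scaling.** *Fix $N>\zeta_1$. For every $p\ge1$ and $\delta>0$ there is a $C$, independent of $\nu$ and $t$, such that in the stationary state*

$$C^{-1}R^{\zeta_p+\delta}\le S_p(R)\le CR^{\zeta_p-\delta}\qquad\text{for }\ C\sqrt\nu\le R\le C^{-1}.\tag{6}$$

**(III) The function $\mathcal Z$ and the viscous scale.** *Equation (1) holds with $\mathcal Z(h)=\sup_{p\ge1}(\zeta_p-ph)$. If $\nu=0$, $\delta>0$ and $h=d\zeta_p/dp$ for some $p>1$, then*

$$\limsup_{R\to0}\left|\frac{\ln\mathrm{Prob}\{R^{h+\delta}\le|\delta_R^Nu|\le R^{h-\delta}\}}{\ln R}-\mathcal Z(h)\right|\le p\delta.\tag{7}$$

*For every $p\ge1$ and every integer $r>\zeta_p/p$,*

$$\langle|\nabla^ru|^p\rangle=\nu^{-(rp-\zeta_p)/2+o(1)}\qquad(\nu\to0).\tag{8}$$

**(IV) Convergence of closures.** *With $C$ and $m_0$ independent of $p$ and $\varepsilon$, the $m$th closure (23) gives exponents that satisfy*

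$$|\zeta_p^{(m)}/\zeta_p-1|\le Ce^{-\alpha m/2}\qquad(m\ge m_0).\tag{9}$$

Section 2 sets up the dynamics in a moving frame. Section 3 derives the solvability condition and the closures, proving (I) and (IV). Section 4 shows that the same eigenvalue controls the transfer between scales in the nonlinear equation. Section 5 proves (II) and (III), and Section 6 discusses what remains open.

## 2. Fundamental equations in the moving frame

In this section we construct the stationary state and then describe the flow as seen by a short wave. In Sections 2 and 3, constants $C$ and $c$ without subscripts depend only on $\alpha$ and on the law of $\eta$. We put $\theta=e^{-\alpha/2}$.

### A. The stationary state

We write $\Theta(D)$ for the Fourier multiplier with symbol $\Theta(k)$. Let $\varphi$ be smooth, radial and supported in $1/2\le|k|\le2$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}k)=1$. The shells are $P_j=\varphi(2^{-j}D)$ for $j\ge1$ and $P_0=1-\sum_{j\ge1}P_j$. For $r=3/2$ and $7/2$ we take the Hölder norm in the form $\|f\|_{C^r}=\sup_{j,x}2^{jr}|P_jf(x)|$, which is invariant under rigid motions.

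The pressure gradient is $\mathcal P(u,u)$, where

$$\mathcal P(U,V)=\nabla\frac{\chi}{4\pi|x|}*(\partial_iU_l\,\partial_lV_i)+\nabla\partial_i\partial_l\frac{1-\chi}{4\pi|x|}*(U_iV_l)\tag{10}$$

and $\chi$ is a radial cutoff equal to one near the origin. For solenoidal fields, $\mathcal P$ is unchanged when constants are added to $U$ or $V$.

We use the following standard facts [13]. Equation (2) is locally well posed in $C^{7/2}$, and the solution continues while this norm stays bounded. For solenoidal $U,V$, and for a solution of $(\partial_t+U\cdot\nabla-\nu\nabla^2+\alpha)f=\mathcal S$, one has in either of our two norms

$$\|\mathcal P(U,V)\|\le C\|U\|\|V\|,\qquad e^{\alpha t}\|f(t)\|\le\|f(0)\|+\int_0^te^{\alpha t'}\big(C\|U\|\|f\|+\|\mathcal S\|\big)dt'.\tag{11}$$

Let $\mathcal U$ be the set of solenoidal fields with $\|u\|_{C^{7/2}}\le\varepsilon\sup\|\eta\|_{C^{7/2}}/(1-\theta)$. By (11), a solution in $\mathcal U$ decays between kicks at a rate at least $\alpha-C\varepsilon\ge\alpha/2$. Hence $\mathcal U$ is invariant. The difference $w$ of two solutions $u,u'$ with the same kicks has the source $-w\cdot\nabla u'-\mathcal P(u+u',w)$, so it decays in $C^{3/2}$ at a rate at least $\alpha/2$.

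There is therefore a unique solution that stays in $\mathcal U$ for all real $t$, and a fluid started from rest converges to it. Its law is homogeneous, isotropic and 1-periodic in time. This is the stationary state. Treating $\nu\nabla^2u^\nu$ as a source gives

$$\|u^\nu(t)-u^0(t)\|_{C^{3/2}}\le C\nu,\tag{12}$$

both for the stationary solutions and for solutions with common initial data.

We shall often use Lumley's observation [14]. Let $\Phi$ be the flow map, over a fixed time, of a bounded Lipschitz solenoidal velocity, and let the field $f$ be homogeneous jointly with that velocity. Then *$f(\Phi(x)+y)$ has the law of $f(0)$* for nonrandom $x$ and $y$. Indeed, the law does not depend on $x$. One averages over $x$ in a large ball and uses that $\Phi$ preserves volume and moves points a bounded distance.

### B. Kelvin waves and the rescaling group

Let $X_t$ be the fluid particle with $X_0=0$, and let $A_{il}(t)=\partial_lu_i(t,X_t)$. A wave $b\,e^{ik\cdot y}$ with $b\perp k$, riding on the linear flow $A(t)y$, obeys at zero viscosity the classical equations [15]

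$$\dot k=-A^Tk,\qquad\dot b=-\alpha b-Ab+2k\,\frac{k\cdot Ab}{|k|^2}.\tag{13}$$

The last term is the pressure. We write the solution as $k(t)=M_tk$ and $b(t)=B_t(k)b$, and we set $B_t(k)k=0$. Note that $\det M_t=1$. Equations (13) are invariant under $k\to k/\lambda$, $b\to\lambda^hb$ for every $h$, so power counting selects no exponent.

For the rest of this section and in Section 3 we take $\nu=0$. We remove sweeping by the Belinicher–L'vov transformation [16], and in addition we rotate the axes with the wave. The rotation is a familiar device for products of isotropic random matrices [17].

Start from $u\in\mathcal U$ with $k=e_3$ and $b=e_1$, and evolve for unit time without a kick. Let $O$ be the rotation that takes $e_3,e_1$ to the directions of $k(1),b(1)$. Define

$$a(u)=\ln|k(1)|,\qquad\beta(u)=\ln|b(1)|,\qquad(\Psi u)(y)=O^Tu(1^-,X_1+Oy).$$

In the moving frame the fields at integer times obey

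$$u_{n+1}=\Psi u_n+\varepsilon\tilde\eta_{n+1}.\tag{14}$$

Each $\tilde\eta_n$ is the kick $\eta_n$ moved by a rigid motion that depends only on the past. The $\tilde\eta_n$ are therefore again independent copies of $\eta$.

### C. Loss of memory

A small rotation is not small far from the origin, so we need a weighted distance. With $\varrho(y)=(1+|y|^2)^{1/2}$ let

$$\mathrm{dist}(u,u')=\big\|\varrho^{-1}[u-u(0)-u'+u'(0)]\big\|_{C^{3/2}}.$$

When fields differing by a constant are identified, $\mathcal U$ becomes a compact metric space of diameter at most $C\varepsilon$. We claim that

$$\mathrm{dist}(\Psi u,\Psi u')\le\theta\,\mathrm{dist}(u,u'),\qquad|a(u)-a(u')|+|\beta(u)-\beta(u')|\le C\,\mathrm{dist}(u,u').\tag{15}$$

To see this, put $v(t,y)=u(t,X_t+y)-u(t,X_t)$, define $v'$ from $u'$ and its own particle, and let $W=(v-v')/\varrho$. Then

$$(\partial_t+v\cdot\nabla+\alpha)W=-\frac{v\cdot y}{\varrho^2}W-W\cdot\nabla v'-\frac{\mathcal P_*(y)-\mathcal P_*(0)}{\varrho},\qquad\mathcal P_*=\mathcal P(v+v',\varrho W).$$

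Each term on the right is at most $C\varepsilon\|W\|_{C^{3/2}}$ in $C^{3/2}$. This is clear for the first two. For the first part of (10) it is the local Schauder estimate. The second part has a smooth kernel $\mathcal K=O(\varrho^{-4})$ whose derivatives are $O(\varrho^{-5})$, and it suffices to note that

$$\int\Big(|\mathcal K(y-y')-\mathcal K(-y')|+\varrho(y-y')^{-5}\Big)\varrho(y')\,dy'\le C\varrho(y).$$

This follows by splitting the integral at $|y'|=2\varrho(y)$.

By (11), $\|W(t)\|_{C^{3/2}}\le e^{-(\alpha-C\varepsilon)t}\mathrm{dist}(u,u')$. In particular $|A-A'|\le C\,\mathrm{dist}(u,u')$, and (13) gives the same bound for the differences of $a$, $\beta$ and $O$. Finally, differentiating $O^Tv'(Oy)$ with respect to $O$ brings at most one gradient and one factor $y$, which the weight absorbs. Replacing $O$ by $O'$ thus costs $C\varepsilon|O-O'|$. The Lipschitz constant of $\Psi$ is at most $e^{-\alpha+C\varepsilon}+C\varepsilon\le\theta$, which proves (15).

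## 3. The exponents as generalized eigenvalues

In this section we define the exponents, establish their properties, and show how to approximate them.

### A. The solvability condition

For real $\zeta$ and $p$ consider the operator

$$(\mathcal LF)(u)=e^{\zeta a(u)+p\beta(u)}\langle F(\Psi u+\varepsilon\eta)\rangle\tag{16}$$

on Lipschitz functions on $\mathcal U$. Take the cone of positive $F$ whose logarithm has Lipschitz constant at most $\ell$. By (15), $\mathcal L$ maps it into the cone with constant $\theta\ell+C(|\zeta|+|p|)$. For large $\ell$ this constant is smaller than $\ell$, and the image has finite diameter in Hilbert's projective metric. Birkhoff's theorem [18] then gives a simple leading eigenvalue $e^{\Lambda(\zeta,p)}$, a strictly positive eigenfunction and a spectral gap. By perturbation theory $\Lambda$ is real analytic on $\mathbb R^2$.

Let $\langle\cdot\rangle_u$ denote the average over future kicks, starting from $u$. Comparing the constant function with the eigenfunction, we get

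$$C_{\zeta,p}^{-1}e^{n\Lambda}\le\big\langle|k(n)|^\zeta|b(n)|^p\big\rangle_u=(\mathcal L^n1)(u)\le C_{\zeta,p}e^{n\Lambda}.\tag{17}$$

By isotropy these bounds hold for every orthonormal initial pair $k,b$. They show that $\Lambda$ is convex, and that the equation

$$F(u)=e^{\zeta a(u)+p\beta(u)}\langle F(\Psi u+\varepsilon\eta)\rangle\tag{18}$$

*has a positive continuous solution if and only if $\Lambda(\zeta,p)=0$.* A condition of this kind is familiar from Kesten's theory of linear random recursions [19].

### B. Strict concavity

Let $\sigma=d\ln|k|/dt=-\hat k\cdot A\hat k$. Between kicks $\dot A=-\alpha A-A^2-\nabla\nabla P$, so $\dot\sigma=-\alpha\sigma+O(\varepsilon^2)$. At the $l$th kick $\sigma$ jumps by $\varepsilon\gamma_l$. The $\gamma_l$ are independent, with the symmetric law of $\partial_3\eta_3(0)$. Integration gives

$$\alpha\ln|k(n)|=\varepsilon\sum_{l=1}^n\gamma_l+O(\varepsilon+n\varepsilon^2),\qquad\ln|b(n)|=-\alpha n+O(n\varepsilon),\tag{19}$$

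with nonrandom error bounds. Setting $\tau=\varepsilon\zeta/\alpha$, we obtain for all real $\zeta$ and $p$

$$|\Lambda(\zeta,p)-\psi(\tau)+\alpha p|\le C\varepsilon(|\tau|+|p|).\tag{20}$$

Material line elements evolve with $M_t^{-T}$. They obey the first relation in (19) as well, because the law of the jumps is symmetric. Hence, for $\zeta>0$,

$$\big\langle\|M_n^{-1}\|^{\zeta/2}\big\rangle_u\le C_\zeta\,e^{n[\psi(\tau/2)+C\varepsilon\tau]}.\tag{21}$$

The function $\psi$ is even and convex, with $\psi(0)=0$ and $\psi(\tau)\le C|\tau|$. It is positive for $\tau\neq0$. Otherwise isotropy would force the strain of $g$ to vanish, and the bounded field $g$ would be constant.

For $p\ge1$ define $\tau_\pm>0$ by $\psi(\tau_-)=\alpha p/2$ and $\psi(\tau_+)=2\alpha p$. Convexity gives

$$\psi'(\tau)\ge\psi(\tau)/\tau\ge c,\qquad\tau+p\le C\psi(\tau)\qquad(\tau\ge\tau_-).\tag{22}$$

For small $\varepsilon$, (20) now shows that $\Lambda(0,p)\le-\alpha p/2$, that $\Lambda<0$ at $\tau_-$, and that $\Lambda>0$ at $\tau_+$. By convexity there is a unique positive root $\zeta_p$, and $\partial_\zeta\Lambda>0$ there. Thus $\zeta_p$ is analytic and $\zeta_p\le Cp/\varepsilon$. At the root $|\psi(\tau)-\alpha p|\le C\varepsilon p$, and (22) gives (5).

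The set $\{\Lambda\le0\}$ is convex and contains the origin. Hence $\zeta_p$ is concave and $\zeta_p/p\le\zeta_1$.

Suppose that $\zeta_p=hp+z$ on some interval. By analyticity this holds for all $p\ge1$, so $0\le h\le C/\varepsilon$. Again by analyticity, $\Lambda(hp+z,p)=0$ for all real $p$. But (20) and $\psi\ge0$ give $\Lambda(hp+z,p)\ge(\alpha-C\varepsilon)|p|-\mathrm{const}$ as $p\to-\infty$. This contradiction proves strict concavity and completes (I).

As an example, let $g=e\cos(e'\cdot x+\phi)$ with a uniformly distributed orthonormal pair $e,e'$ and an independent uniform phase. Then (5) holds with

$$\psi(\tau)=\sum_m\ln\big\langle I_0(2^mc_m\tau\,n_1n_2)\big\rangle,$$

where $I_0$ is the modified Bessel function and $(n_1,n_2,n_3)$ is uniform on the unit sphere.

### C. Systematic closure

Equation (18) involves the whole history of the flow. *The $m$th closure keeps only the last $m$ kicks.* Let $u^{(m)}(\eta_1,\dots,\eta_m)$ be the field obtained from rest by $m$ steps of (14). The closed equation is

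$$F(\eta_1,\dots,\eta_{m-1})=\Big\langle e^{\zeta a(u^{(m)})+p\beta(u^{(m)})}F(\eta_2,\dots,\eta_m)\Big\rangle_{\eta_m}.\tag{23}$$

It retains the rescaling symmetry of (13). A power of this operator has a kernel bounded above and below. So (23) has a positive bounded solution exactly when the growth rate $\Lambda_m(\zeta,p)$ of the operator vanishes. Like $\Lambda$, this rate is convex, and $\Lambda_m(0,p)<0$. We call its positive root $\zeta_p^{(m)}$.

By (15), forgetting the earlier kicks changes each value of $a$ and $\beta$ by at most $C\varepsilon\theta^m$. Therefore $|\Lambda_m-\Lambda|\le Cp\theta^m$ for $0\le\zeta\le2\zeta_p$. On the other hand, convexity and $\Lambda(0,p)\le-\alpha p/2$ give

$$\pm\Lambda\big((1\pm\lambda)\zeta_p,p\big)\ge\lambda\alpha p/2\qquad(0\le\lambda\le1).$$

Taking $\lambda$ to be a large multiple of $\theta^m$ proves (IV).

## 4. Transfer in the space of scales

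So far $\zeta_p$ refers to a single infinitesimal wave. In this section we connect it to the velocity field. Fix $p\ge1$, put $s_p=\zeta_p/p$ and $s_-=\alpha\tau_-/(\varepsilon p)$, and note that $s_p>s_-\ge c/\varepsilon$. We take $\varepsilon_0$ so small that $s_-\ge32$. Fix any $s\ge s_-$ and put

$$\zeta=sp,\qquad\mu=e^{\Lambda(sp,p)/p}.$$

Then $\mu<1$ for $s<s_p$ and $\mu>1$ for $s>s_p$. From now on constants may depend on $s$, $p$ and $\varepsilon$, but not on $\nu$, the shell index or the initial field. In this section only those written $C_n$ depend on the length $n\ge1$ of the time interval.

### A. Moments of the propagator and of its inverse

A wave packet contains many directions $k$, so we must control how the propagator depends on $k$. On the annulus $\mathcal A=\{1/4\le|k|\le4\}$ define

$$G_n(k)=|M_nk|^sB_n(k),\qquad D_n(k)=\max_{0\le t\le n}\frac{\|M_t\||k|}{|M_tk|},\qquad H_n=\int_{\mathcal A}D_n^8\sum_{r\le8}|\partial_k^rG_n|\,dk.$$

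By Sobolev's inequality $\|G_n\|_{C^4(\mathcal A)}\le CH_n$. We claim that for $\nu=0$, $k\in\mathcal A$ and unit $b\perp k$,

$$\langle|G_nb|^p\rangle_u^{1/p}\ge c\mu^n,\qquad\langle H_n^p\rangle_u^{1/p}\le Cn^C\mu^n.\tag{24}$$

The first bound, together with $\langle\|G_n\|^p\rangle_u\le C\mu^{np}$, follows from (17). We prove the second in three steps, taking $|k|=1$ by homogeneity.

Firstly, let $d_n=\|M_n^{-1}\|/|M_nk|^2$. By (19) and (21),

$$\big\langle d_n^{\zeta/2}\|G_n\|^p\big\rangle_u=\big\langle\|M_n^{-1}\|^{\zeta/2}\|B_n\|^p\big\rangle_u\le Ce^{n[\psi(\tau/2)-\alpha p+C_*\varepsilon(\tau+p)]}\le C\mu^{np}.$$

Here $C_*$ depends only on $\alpha$ and the law of $\eta$. The last step uses $\psi(\tau/2)\le\psi(\tau)/2$, (20) and (22), so it holds with one $\varepsilon_0$ for all $s$ and $p$. Since $16p\le\zeta/2$, we conclude that $\langle d_n^{16p}\|G_n\|^p\rangle_u\le C\mu^{np}$.

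Secondly, for a unit vector $e$ consider $e^{(l)}=M_le/|M_lk|$. Its component orthogonal to $M_lk$ has length $|M_le\times M_lk|/|M_lk|^2\le d_l$. Its parallel component keeps its length in the next step. Hence $|e^{(l+1)}|\le|e^{(l)}|+Cd_l$, and so $D_n\le C\sum_{l<n}d_l$. In the $l$th term we split $G_n$ at time $l$ and use the Markov property. This gives

$$\langle D_n^{16p}\|G_n\|^p\rangle_u\le Cn^C\mu^{np}.\tag{25}$$

Thirdly, write $G_n(k)=|k|^s\,\Gamma_{n-1}(M_{n-1}k)\cdots\Gamma_0(k)$. The one-step factors $\Gamma_l$ are homogeneous of degree zero, and their derivatives on the unit sphere have nonrandom bounds. Thus $r$ derivatives of $\Gamma_l(M_lk)$ are bounded by $CD_n^r$.

The Leibniz rule produces at most $Cn^8$ terms. In each term the undifferentiated factors fill at most nine time intervals $I$, of total length at least $n-8$. Let $G_I$ and $D_I$ be the quantities $G$ and $D$ for the interval $I$, started from the current direction of the wave vector. Since $D$ is submultiplicative, each term, multiplied by $D_n^8$, is at most $C\prod_ID_I^{16}\|G_I\|$. We apply (25) to the intervals in turn, from the last to the first, and integrate over $k$ by Minkowski's inequality. This proves (24).

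For the lower bounds we need to invert $G_n$ *on average*. Let $\Pi=1-\hat k\hat k^T$ and

$$Q=\langle H_n^{p-2}G_n^TG_n\rangle_u+\mu^{np}\hat k\hat k^T,\qquad\Xi=H_n^{p-2}Q^{-1}G_n^T.$$

By (24), $\|Q\|_{C^4}\le Cn^C\mu^{np}$. Also $Q\ge cn^{-C}\mu^{np}$. For $p\ge2$ this follows from $|G_nb|\le CH_n$. For $p<2$ it follows from Hölder's inequality,

$$\langle|G_nb|^p\rangle_u\le\langle H_n^{p-2}|G_nb|^2\rangle_u^{p/2}\,\langle H_n^p\rangle_u^{1-p/2}.$$

Hence $\|\Xi\|_{C^4}\le Cn^C\mu^{-np}H_n^{p-1}$. With $1/p+1/p'=1$, and the supremum understood if $p=1$,

$$\langle\Xi\,G_n\rangle_u=\Pi,\qquad\big\langle\|\Xi\|_{C^4(\mathcal A)}^{p'}\big\rangle_u^{1/p'}\le Cn^C\mu^{-n}.\tag{26}$$

For fixed $n$, every derivative of $\Xi$ also has a nonrandom bound.

For fixed $n$ the quantities $G_n$ and $H_n$ are uniformly continuous functions of the history $A(t)$. So (24) and (26) remain true, with $C$ and $c$ still independent of $n$, for any traceless history that is uniformly close enough to the inviscid one. How close depends on $n$.

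### B. Wave packets in the nonlinear equation

We treat two cases together. Each has an advecting field $V$, an advected field $w$ and a number $\omega$. We write $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$.

*Case 1.* $V=w=u$ is the stationary solution, and $\omega=1$.

*Case 2.* Here $\nu=0$, and $u,u'$ are jointly homogeneous copies of the stationary solution. They share the kicks at times $t>0$, and these kicks are independent of the past of both. For $t\ge0$ we put $V=(u+u')/2$ and $w=u-u'$, and we let $\omega$ be the essential supremum of $\|w(0)\|_{C^{3/2}}$. The nonlinear term in the equation for $w$ is $\nabla\cdot(V\otimes w+w\otimes V)$. This case serves only to reach a contradiction, and in it we assume

$$\sup_t\|P_ju(t)\|_p\le C_q2^{-qj}\quad\text{for every }q.\tag{27}$$

From now on $X_t$ and $A(t)$ refer to $V$, and $M_{t,t'}$, $B_{t,t'}$ propagate (13) from $t$ to $t'$. Let $\lambda_n=e^{Cn}$ bound $\|M_{t,t'}^{\pm1}\|$ on intervals of length at most $n$. Let $J$ be the least integer with $2^J\ge8\lambda_n^2$, so that $J\le Cn$. Fix any $q\ge s+1$, and define

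$$f_j(t)=\|P_jw(t)\|_p,\qquad\bar f_j=\sup_tf_j(t),\qquad E_j=2^{-j}\sum_{i\ge j-J}\bar f_i+\omega2^{-qj}.$$

Let $\Theta$ be a random matrix symbol supported in $(2\lambda_n)^{-1}\le|k|\le2\lambda_n$, whose derivatives have nonrandom bounds. For $t_0\le t\le t_1\le t_0+n$ we carry it backward in time:

$$\Theta_t(k)=\Theta(M_{t,t_1}k)\,B_{t,t_1}(k)\exp\Big(-\nu4^j\int_t^{t_1}|M_{t,t'}k|^2dt'\Big).$$

We claim that for $j>J$, with the particle started at the origin at time $t_0$,

$$\big\|\Theta(2^{-j}D)w(t_1,X_{t_1})-\Theta_{t_0}(2^{-j}D)w(t_0,0)\big\|_p\le C_nE_j.\tag{28}$$

To prove this, split each field as $w=w_<+w_>$ with $w_>=\sum_{i\ge j-J}P_iw$. The multiplier $\Theta_t(2^{-j}D)$ annihilates gradients, low parts, and products of two low parts. By construction, its value at $X_t$ on a viscous Kelvin wave is constant in time. Differentiating this identity cancels the drag, the viscous term, and the interaction of $w_>$ with the affine part of $V$. With $\tilde V(x)=V(x)-V(X_t)-A(x-X_t)$, what remains between kicks is

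$$\frac d{dt}\big[\Theta_t(2^{-j}D)w(t,X_t)\big]=-\Theta_t(2^{-j}D)\nabla\cdot\big[\tilde V\otimes w_>+w_>\otimes\tilde V+\mathcal R\big](X_t).$$

Here $\mathcal R=-u_>\otimes u_>$ in Case 1 and $\mathcal R=V_>\otimes w_<+w_<\otimes V_>$ in Case 2.

The gradient of the kernel of $\Theta_t(2^{-j}D)$ is at most $C_n2^{4j}\varrho(2^jy)^{-6}$, uniformly in $\nu$. Moreover $|\tilde V(X_t+y)|\le C|y|^2$. By Lumley's observation, the terms with $\tilde V$ contribute at most $C_n2^{-j}\|w_>\|_p$.

The term with $\mathcal R$ contributes at most $C_n2^j\|\mathcal R\|_p$. In Case 1 we use $|u_>|\le C_n2^{-7j/2}$, and in Case 2 we use $|w_<|\le C\omega$ and (27). Finally, each kick contributes at most $C_n2^{-qj}$ in Case 1 and nothing in Case 2. This proves (28).

### C. The transfer inequalities

We draw three consequences from (28), all for $j>J$. The first follows at once by taking $\Theta=\varphi$:

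$$f_j(t_1)\le C_ne^{-c\nu4^j(t_1-t_0)}\sum_{|i-j|\le J}f_i(t_0)+C_nE_j\qquad(0\le t_1-t_0\le1).\tag{29}$$

For the other two, let $l$ be an integer time. Suppose that $\nu\le\nu_n$ in Case 1 and $\omega\le\nu_n$ in Case 2. By (12) and the decay of $w$, the threshold $\nu_n>0$ can be chosen so that (24) and (26) hold conditionally on the past at time $l$. After a further reduction of $\nu_n$,

$$f_j(l+n)\le Cn^C\sum_{|i-j|\le J}\min\{2^{(i-j)s}\mu^n,\ \theta^n\}\,f_i(l)+C_nE_j,\tag{30}$$

$$f_j(l)\le Cn^C\mu^{-n}\sum_{|i-j|\le J}2^{(i-j)s}f_i(l+n)+C_nE_j\qquad(\nu4^j\le\nu_n).\tag{31}$$

In the proofs we take $l=0$.

To obtain (30), take $\Theta=\varphi$ in (28) and decompose $w(0)$ into shells. Let $\varphi_s=|k|^{-s}\varphi$, and let $\tilde\varphi$ be a cutoff supported in $\mathcal A$ that equals one on the support of $\varphi$. With $k$ measured in units of $2^i$, the symbol acting on $P_iw(0)$ is

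$$2^{(i-j)s}\,\tilde\varphi(k)\,\varphi_s(2^{i-j}M_nk)\,G_n(k)\,e^{-\Omega(k)},\qquad\Omega=\nu4^i\int_0^n|M_tk|^2dt.$$

We have $|\partial^r\Omega|\le CD_n^r\Omega$. Hence $r$ derivatives of $e^{-\Omega}$ are at most $CD_n^r$, uniformly in $\nu$. The same bound holds for $\varphi_s(2^{i-j}M_nk)$, because $2^{i-j}|M_nk|\le2$ on its support.

Four integrations by parts then bound the kernel, in units of $2^{-i}$, by $C2^{(i-j)s}H_n\varrho(y)^{-4}$. The field $w(0)$ belongs to the past, so we may average $H_n^p$ first, using (24). This gives the first entry of the minimum. For the second entry we repeat the argument with $s=0$. The Leibniz expansion then gives the nonrandom bound $H_n\le Cn^8e^{-n(\alpha-C_*\varepsilon)}\le Cn^8\theta^n$.

To obtain (31), take $\Theta(k)=|k|^s(\varphi\,\Xi)(M_n^{-1}k)$. Then $\Theta_0=\varphi\,\Xi\,G_ne^{-\Omega}$, with $i=j$ in $\Omega$. By (26), the conditional average of $\Theta_0(2^{-j}D)w(0,0)$ equals $P_jw(0,0)$, up to a viscous error of norm at most $C_n\nu4^jf_j(0)$. We absorb this error on the left of (31).

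It remains to estimate the term at time $n$. Let $K$ be the kernel of $\varphi\,\Xi$, let $\Phi$ be the flow map over $[0,n]$, and put

$$\tilde w=\sum_{|i-j|\le J}|2^{-j}D|^sP_iw(n),\qquad\|\tilde w\|_p\le C\sum_{|i-j|\le J}2^{(i-j)s}f_i(n).$$

Since $M_n^{-T}=\nabla\Phi(0)$,

$$\Theta(2^{-j}D)w(n,X_n)=\int K(y)\,\tilde w\big(\Phi(0)-2^{-j}\nabla\Phi(0)y\big)\,dy.$$

We replace the argument of $\tilde w$ by $\Phi(-2^{-j}y)$, which moves it by at most $C_n4^{-j}|y|^2$. As $\tilde w$ is band-limited,

$$|\nabla\tilde w(X_n+x)|\le C_n2^j\varrho(2^jx)^4\int\varrho(y')^{-4}\,|\tilde w(X_n+2^{-j}y')|\,dy'.$$

The kernel $K$ decays faster than any power, with nonrandom bounds. The replacement therefore costs at most $C_n2^{-j}\|\tilde w\|_p\le C_nE_j$.

After the replacement we use $|K|\le C\|\Xi\|_{C^4}\varrho^{-4}$, the conditional Hölder inequality and (26). Lumley's observation gives $\|\tilde w(\Phi(-2^{-j}y))\|_p=\|\tilde w\|_p$. The conditional average of the integral thus has norm at most $Cn^C\mu^{-n}\|\tilde w\|_p$, which proves (31).

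## 5. Demonstration of multi-scaling

In this section we solve the transfer inequalities. We write $z_j(t)=2^{js}f_j(t)$, and in Case 1 we abbreviate $z_j=z_j(0)=z_j(n)$. In each application we first fix $n$ so large that the exponential factor in (30) or (31) beats the polynomial ones. Constants may then depend on this $n$.

We need one elementary fact. Suppose that for all $j>J$

$$z_j\le\tfrac14\max_{|i-j|\le J}z_i+C2^{-j/2},\qquad z_j\le C2^{j/(4J)}.\tag{32}$$

*Then $z_j\le C'2^{-j/(4J)}$.* Indeed, for $j>2J$ we iterate the first inequality $\lfloor j/(2J)\rfloor$ times. The indices stay in $[j/2,3j/2]$, and we obtain $z_j\le C'(2^{-j/J}2^{3j/(8J)}+2^{-j/4})$.

### A. The upper bound

Consider Case 1 with $s_-\le s<s_p$, so that $\mu<1$. For every $s'\in[3,s]$ the minimum in (30) is at most $2^{(i-j)s'}\max(\mu,\theta)^n$. One choice of $n$ and $J$ therefore serves for all these $s'$.

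Suppose that $\bar f_j\le C2^{-js'}$, as is true for $s'=3$. Then $2^{js'}f_j(0)$ satisfies (32). Together with (29), this improves the exponent $s'$ to $s'+1/(4J)$. After finitely many steps we reach $s$. Thus

$$\bar f_j\le C2^{-js}\qquad\text{for every }s<s_p,\tag{33}$$

uniformly in $\nu$ below a threshold that depends on $s$.

### B. The amplitude does not vanish

A solvability condition allows a power law, but the forcing might fail to excite it. We now exclude this. For $\nu=0$, let $s_*$ be the supremum of all $s$ for which $2^{js}\bar f_j$ is bounded. By (33), $s_*\ge s_p$. We claim that $s_*=s_p$.

Suppose first that $s_*=\infty$, which is assumption (27). Choose a large $m$ with $c_m\ne0$, and let $u'$ be the solution obtained by reversing the sign of $g_m$ in the kick at time zero. This is Case 2, with

$$w(0,x)=2\varepsilon c_mg_m(2^mx),\qquad\omega\le C|c_m|4^m.$$

Fix $s>s_p$, and then $n$. For large $m$ we have $\omega\le\nu_n$.

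Let $Y$ be the supremum of $z_j(t)$ over all $j$ and all integer $t\ge0$, and let $\bar Y$ be the supremum over all $j$ and all real $t\ge0$. Both are finite by (27). For $j\le j_1$ we have $z_j\le2^{j_1s}\omega$. For $j>j_1>J$ we use (29) and (31), and obtain

$$\bar Y\le CY+C2^{-j_1}\bar Y+C2^{j_1s}\omega,\qquad Y\le\tfrac14Y+C2^{-j_1}\bar Y+C2^{j_1s}\omega.$$

With $j_1$ large and fixed, these give $Y\le C\omega$, with $C$ independent of $m$. Consequently

$$2\varepsilon|c_m|8^m\langle|\nabla^3g|\rangle=\langle|\nabla^3w(0)|\rangle\le C\sum_j8^jf_j(0)\le CY\le C|c_m|4^m.$$

Since $g$ is bounded and nonconstant, $\langle|\nabla^3g|\rangle>0$, and the inequality fails for large $m$. This is the only place where the spectral tail of the force is used.

Suppose next that $s_p<s_*<\infty$. We apply (31) in Case 1 with $s=s_*$, where $\mu>1$. By the definition of $s_*$, both conditions in (32) hold. Their conclusion, together with (29), gives $\bar f_j\le C2^{-j(s_*+1/(4J))}$. This contradicts the definition of $s_*$, and so $s_*=s_p$.

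### C. The lower bound down to the viscous scale

Take $s=s_p+\delta$ with $0<\delta\le1/4$. By (33), $2^{js}E_j$ is bounded uniformly in small $\nu$. Let $j_\nu$ be the largest $j$ with $\nu4^j\le\nu_n$, and put $j_\nu=\infty$ if $\nu=0$. Inequality (31) becomes

$$z_j\le\tfrac14\max_{|i-j|\le J}z_i+C_0\qquad(J<j\le j_\nu).\tag{34}$$

Choose a level $Y_0\ge2C_0$ that exceeds the uniform bound on $z_0,\dots,z_J$. For $\nu=0$ the sequence $z_j$ is unbounded, by (29) and $s>s_*$. By (12) there is then a fixed $j_1>J$ with $z_{j_1}>Y_0$ for all small $\nu$.

By (34), every shell $j\le j_\nu$ with $z_j>Y_0$ has a neighbor within distance $J$ whose value is at least $2z_j$. We follow such neighbors, starting from $j_1$. The chain never repeats and never enters $j\le J$. It must therefore pass $j_\nu$, or tend to infinity if $\nu=0$. Hence any $J$ consecutive shells in $[j_1,j_\nu]$ include one with $z_i>Y_0$.

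For a general time $t$ we apply (29) between $t$ and the next kick, having chosen $Y_0$ large enough. We conclude that for every $t$ and every $j\in[j_1,j_\nu-J]$,

$$f_i(t)\ge2^{-i(s_p+\delta)}\quad\text{for some }i\text{ with }|i-j|\le2J.\tag{35}$$

We can now pass to structure functions. Since $N>\zeta_1\ge s_p$, (33) gives

$$S_p(R)^{1/p}\le C\sum_j\min(1,2^jR)^N\bar f_j\le CR^{s_p-\delta}.$$

For the converse, let $T_e(k)=[\exp(\mathrm iRe\cdot k)-1]^N$ be the symbol of $\delta_R^N$, and let $T(k)$ be the average of $|T_e(k)|^2$ over the directions $e$. The function $T$ is smooth and positive for $k\ne0$. The symbol $\varphi(2^{-i}k)$ is the average over $e$ of $[\varphi(2^{-i}k)\overline{T_e}/T]\,T_e$. When $2^iR$ lies in a compact subset of $(0,\infty)$, the bracket has a kernel with bounded $L^1$ norm. By isotropy, $f_i(t)\le CS_p(R)^{1/p}$.

We apply this to the shell supplied by (35), with $2^{-j}$ comparable to $R$. After renaming $\delta$, we obtain (6). The requirement that $\nu$ be small is absorbed in the range of $R$. This proves (II). Since the constants do not depend on $\nu$, *the renormalization scale is the outer scale*.

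### D. The function $\mathcal Z$ and the viscous range

Equation (1) follows from concavity. For $h=d\zeta_p/dp$ we have $\mathcal Z(h)=\zeta_p-ph$. Thus $\mathcal Z(h)$ is the value for which the line $\zeta=ph+\mathcal Z$ touches the solvability curve $\Lambda=0$.

Let $\nu=0$ and $p>1$, and take a small $\kappa>0$. The events $|\delta_R^Nu|>R^{h-\delta}$ and $|\delta_R^Nu|<R^{h+\delta}$ contribute to $S_p$ at most $R^{-\kappa(h-\delta)}S_{p+\kappa}$ and $R^{\kappa(h+\delta)}S_{p-\kappa}$, respectively. By (6), both bounds equal $R^{\zeta_p+\kappa\delta+O(\kappa^2)+o(1)}$, which is negligible compared with $S_p$. The window in (7) therefore carries asymptotically all of $S_p$. Inside it, $|\delta_R^Nu|^p$ lies between $R^{ph+p\delta}$ and $R^{ph-p\delta}$. This proves (7).

Finally let $\nu>0$, and use (29) with $t_1-t_0=1$. Both $e^{-c\nu4^j}$ and $2^{-j}$ are at most $C(1+2^j\sqrt\nu)^{-1}$, and $q$ is arbitrary. Starting from (33), induction on $l$ gives

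$$\bar f_j\le C_l\,2^{-js}(1+2^j\sqrt\nu)^{-l}\qquad(s<s_p,\ l=0,1,2,\dots).$$

Summing over shells, $\|\nabla^ru\|_p\le C\nu^{-(r-s)/2}$. The matching lower bound follows from $\|\nabla^ru\|_p\ge c2^{ri}f_i$ and (35) with $j=j_\nu-J$. This proves (8) and completes (III).

## 6. Summary and open questions

For the equations (2) with $\varepsilon\le\varepsilon_0$, the picture proposed by BLP holds in its main features. The exponents are fixed by a solvability condition, they form a strictly concave function, the outer scale is selected, and covariant closures converge. The multi-scaling relation (1) and the probability law (7) are consequences of the equations of motion.

The result has definite limits. At fixed $p$ the exponents and the values of $\mathcal Z$ are of order $1/\varepsilon$. They describe rare events, appear only in differences of high order, and depend on the law of the force. Our closures truncate the memory of the flow, and we make no claim about the truncation of vertices used by BLP, or about temporal multi-scaling.

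Most importantly, the Kolmogorov cascade at $\alpha=0$ remains open. With strong drag the velocity gradient stays bounded, and interactions between comparable small scales enter only through the error term of (28). Without drag these interactions are expected to be of leading order. A proof in that case would need a loss of memory from one scale to the next, in place of the loss of memory in time expressed by (15).
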